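\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\Sp{\operatorname{Sp}}
\newcommand\Id{\operatorname{Id}}
\newcommand\im{\operatorname{im}}
\newcommand\diag{\operatorname{diag}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}

\begin{document}
\title{A short proof of the bifurcation theorem for eigenvalues\\ along convex symplectic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma$ be a path of real symplectic matrices with $\gamma'(t)=JA(t)\gamma(t)$, where $A(t)$ is symmetric and continuous in $t$. Under a convexity assumption, Chang, Long and Wang extended the Krein--Lyubarskii theorem to such paths. They found the first order asymptotics of the eigenvalues branching from a point of the unit circle, and showed that the branches tangent to the circle lie on it and are Krein definite. We give a short, self-contained proof. The asymptotics come from rescaling the columns of one determinant. The qualitative part comes from evaluating the Krein form on one eigenvector, so that neither the analytic case, nor an approximation of the path, nor an index is needed. We also correct a sign in the statement for negative times. Ekeland's assertion that Krein indefinite eigenvalues occur only at a discrete set of times follows.
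\end{abstract}

\section{Introduction}
\subsection{The model, the main assumption and the results}
Let $t\mapsto A(t)$ be a continuous family of real symmetric $2n\times 2n$ matrices. Our object is the linear Hamiltonian system
\begin{equation}\label{eq:system}
 \frac{\mathrm{d}\gamma}{\mathrm{d}t}(t)=JA(t)\gamma(t),\qquad \gamma(0)\in\Sp(2n,\R),\qquad J=\begin{bmatrix}0&\Id_n\\-\Id_n&0\end{bmatrix}.
\end{equation}
Each $\gamma(t)$ is symplectic. It therefore preserves the \emph{Krein form}
\[
 (x,y)_G=\langle Gx,y\rangle,\qquad G=-\sqrt{-1}J,\qquad \langle x,y\rangle=\sum_{j=1}^{2n}x_j\bar y_j,
\]
which is Hermitian and non-degenerate on $\C^{2n}$. An eigenvalue on the unit circle $U$ is called \emph{Krein positive definite}, \emph{negative definite} or \emph{indefinite} when the Krein form has that property on its generalized eigenspace. These notions govern the strong stability of periodic Hamiltonian systems, see \cite[Chapter~1]{Eke90}. The convexity assumption is that
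\begin{equation}\label{eq:convex}
 \langle A(t)x,x\rangle>0\quad\text{whenever }t\in\R,\ x\neq0\text{ and }\gamma(t)x=\omega x\text{ with }\omega\in U.
\end{equation}

The following result was asserted by Ekeland for positive definite $A(t)$ in \cite[Section~1.3]{Eke90}, withdrawn in the erratum to that book, and established by Chang, Long and Wang \cite[Theorem~1.1]{CLW19}.

\begin{theorem}\label{thm:ekeland}
Under \eqref{eq:convex}, the set $D$ of times $t$ at which $\gamma(t)$ has a Krein indefinite eigenvalue on $U$ has no accumulation point in $\R$.
\end{theorem}

Behind it lies a description of how an eigenvalue on $U$ splits. Krein and Lyubarskii \cite{KL62} gave one for the monodromy matrix of a Hamiltonian depending affinely on a parameter, under a positivity condition. In their theorem a Jordan block of size $k$ produces a star of $k$ branches given by a Puiseux series, and the branches tangent to $U$ stay on $U$. The main theorem of \cite{CLW19} carries this picture over to \eqref{eq:system}, where no analyticity is available.

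We state it with the notations of \cite{CLW19}. Fix an eigenvalue $\lambda_0\in U$ of $\gamma(0)$, with Jordan blocks of sizes $j_1\geq\cdots\geq j_m$. Let $n_1>\cdots>n_s$ be the distinct sizes, and let $m_\ell$ be the number of blocks of size $n_\ell$. Choose a basis $\{\xi_{i,j}:1\leq i\leq m,\ 1\leq j\leq j_i\}$ of the generalized eigenspace with
\[
 \gamma(0)\xi_{i,j}=\lambda_0\xi_{i,j}-\xi_{i,j-1},\qquad \xi_{i,0}=0,
\]
and put $\eta_{i,j}=(-\sqrt{-1}\lambda_0)^j\xi_{i,j}$. Two $m\times m$ matrices are given by
\[
 S_{i,i'}=\langle A(0)\eta_{i,1},\eta_{i',1}\rangle,\qquad X_{i,i'}=(\eta_{i,j_i},\eta_{i',1})_G.
\]
Grouping the indices by block size cuts them into $m_\ell\times m_{\ell'}$ blocks $S^{(\ell,\ell')}$ and $X^{(\ell,\ell')}$. For $\ell=1,\ldots,s$, let
\begin{equation}\label{eq:P}
 S_\ell=\big[S^{(\ell',\ell'')}\big]_{\ell',\ell''\leq\ell},\qquad X_\ell=\diag\big(0,\ldots,0,X^{(\ell,\ell)}\big),\qquad P_\ell(a)=\det(S_\ell-aX_\ell),
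\end{equation}
where $X_\ell$ has the same size as $S_\ell$.

\begin{theorem}[{cf.\ \cite[Theorem~1.3]{CLW19}}]\label{thm:main}
Let $\gamma$ solve \eqref{eq:system}, let $\lambda_0\in U$ be an eigenvalue of $\gamma(0)$, and suppose that $A(0)$ is positive definite on $\ker(\lambda_0\Id-\gamma(0))$.
\begin{itemize}
\item[a)] The polynomial $P_\ell$ has degree $m_\ell$, and its roots $a_{\ell,1},\ldots,a_{\ell,m_\ell}$, listed with multiplicity, are real and non-zero. The eigenvalues of $\gamma(t)$ issuing from $\lambda_0$ can be listed, with multiplicity, as continuous functions $\lambda_{\ell,p,q}(t)$, where $1\leq\ell\leq s$, $1\leq p\leq m_\ell$ and $1\leq q\leq n_\ell$, so that as $t\to0$,
\begin{equation}\label{eq:asymp}
 \frac{\lambda_{\ell,p,q}(t)-\lambda_0}{\sqrt{-1}\lambda_0}\sim|ta_{\ell,p}|^{\frac1{n_\ell}}e^{\frac{2\pi\sqrt{-1}(q-1)}{n_\ell}}\times
 \begin{cases}
 1&\text{if }ta_{\ell,p}>0,\\
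 -1&\text{if }ta_{\ell,p}<0,\ n_\ell\text{ odd},\\
 e^{\pi\sqrt{-1}/n_\ell}&\text{if }ta_{\ell,p}<0,\ n_\ell\text{ even}.
 \end{cases}
\end{equation}
\item[b)] There is $\delta_0>0$ such that the following holds for $0<|t|<\delta_0$ and all $\ell,p$.
\begin{itemize}
\item If $n_\ell$ is odd, then $\lambda_{\ell,p,q}(t)\in U$ exactly for $q=1$. This eigenvalue is Krein positive definite if $a_{\ell,p}>0$ and Krein negative definite if $a_{\ell,p}<0$.
\item If $n_\ell$ is even and $ta_{\ell,p}<0$, then $\lambda_{\ell,p,q}(t)\notin U$ for every $q$.
\item If $n_\ell$ is even and $ta_{\ell,p}>0$, then $\lambda_{\ell,p,q}(t)\in U$ exactly for $q=1$ and $q=n_\ell/2+1$. For $t>0$ the first is Krein positive definite and the second is Krein negative definite. For $t<0$ the two types are exchanged.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:sign}
The conclusions are those of \cite[Theorem~1.3]{CLW19}, with one correction: for $t<0$, the arXiv version of that paper gives the opposite Krein types. For odd $n_\ell$, for instance, it reads the type from the sign of $ta_{\ell,p}$. To see that the change is necessary, take $n=1$, $A=\Id$, $\gamma(t)=e^{tJ}$ and $\lambda_0=1$. The branch $e^{\sqrt{-1}t}$ has $n_\ell=1$ and $a_{\ell,p}=1$. Its eigenvector $x=(1,\sqrt{-1})^T$ satisfies $(x,x)_G=2$, so it is Krein positive definite on both sides of $t=0$.
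\end{remark}

\begin{remark}
We do not require $\lambda_0$ to be Krein indefinite, and \eqref{eq:convex} is assumed only for $t=0$ and $\omega=\lambda_0$. The proof of Theorem~\ref{thm:main} applies to any continuous symplectic path which is differentiable at $0$, with $\gamma'(0)=JA(0)\gamma(0)$.
\end{remark}

Let us compare the proof with earlier work. In \cite{CLW19}, part a) is obtained by expanding each coefficient of the characteristic polynomial with exterior powers and then reassembling the leading terms into a determinant. This part is essentially a case of Lidskii's perturbation theorem \cite{Lid66}, see also \cite{MBO97}, and we use the same change of scale as these papers. We apply it directly to the columns of the determinant, after inserting the root polynomials of the Jordan chains, a standard tool for matrix polynomials \cite{GLR82}. For this part we claim only a shorter presentation.

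The main simplification concerns part b). The proof in \cite{CLW19} first treats analytic $A$, using complex times and Weierstrass preparation. It then approximates $A$ by Bernstein polynomials and controls the limit through a monotone index. Definite analytic perturbations of Hermitian matrix functions were studied in \cite{GLR85}. The argument closest to ours that we know is that of Mehrmann and Xu \cite{MX23}, for semidefinite perturbations of Hamiltonian matrices whose imaginary eigenvalues have Jordan blocks of even size. They determine which branches remain imaginary, and with which signs, from the fractional order expansions of invariant subspaces in \cite{Xu23}. We need no such expansion. Each perturbed eigenvector is close to the generating polynomial of a \emph{single} Jordan chain (Lemma~\ref{lem:onechain}), and this gives its Krein sign in a few lines. Repeated roots $a_{\ell,p}$ and collisions between branches need no separate treatment.

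\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the notations and proves the linear algebra that we use. Section~\ref{sec:a} contains the proof of Theorem~\ref{thm:main} a). Section~\ref{sec:b} contains the proof of Theorem~\ref{thm:main} b) and ends with the deduction of Theorem~\ref{thm:ekeland}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations and definitions}
We use the coordinate $z$ given by $\lambda=\lambda_0(1+\sqrt{-1}z)$. Accordingly, we write
\[
 N(t)=\frac{\gamma(t)-\lambda_0\Id}{\sqrt{-1}\lambda_0}=N+tB(t),\qquad N=N(0),\qquad B(0)=\lim_{t\to0}B(t)=N'(0).
\]
The left side of \eqref{eq:asymp} is thus an eigenvalue of $N(t)$. We have $N\eta_{i,j}=\eta_{i,j-1}$, and the $\eta_{i,1}$ form a basis of $\ker N$. Let $F$ be the sum of the generalized eigenspaces of $\gamma(0)$ for the eigenvalues other than $\lambda_0$. Then $N$ maps $F$ bijectively onto itself.

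For $u\in\ker N$, equation \eqref{eq:system} gives $B(0)u=GA(0)u$. Since $G^2=\Id$,
\begin{equation}\label{eq:BA}
 (B(0)u,y)_G=\langle A(0)u,y\rangle\qquad(u\in\ker N,\ y\in\C^{2n}).
\end{equation}

A \emph{chain} of length $k$ is a sequence of vectors $(v_1,\ldots,v_k)$ with $Nv_1=0$ and $Nv_j=v_{j-1}$ for $j\geq2$. Zero vectors are allowed, so the chains of length $k$ form a vector space. To the chain $(\eta_{i,1},\ldots,\eta_{i,j_i})$ we attach the polynomial
\begin{equation}\label{eq:root}
 u_i(z)=\sum_{j=1}^{j_i}z^{j-1}\eta_{i,j},\qquad\text{which satisfies}\qquad(z\Id-N)u_i(z)=z^{j_i}\eta_{i,j_i}.
\end{equation}

\subsection{Continuity of roots}
Two textbook facts are used without proof.
\begin{itemize}
\item The eigenvalues of a matrix depending continuously on a parameter in a real interval can be listed, with multiplicity, by continuous functions \cite[Chapter~II, Sections~5.1 and 5.2]{Kat95}.
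\item (Hurwitz's theorem.) Let polynomials $f_\varepsilon$ converge locally uniformly to $f$ as $\varepsilon\to0$, and let $f$ have no zero on the boundary of a given disk. Then, for small $\varepsilon$, $f_\varepsilon$ has no zero on that boundary, and has as many zeros in the disk as $f$, counted with multiplicity.
\end{itemize}

\subsection{Properties of the Krein form}
The facts in this subsection are known, compare \cite[Section~1.2]{Eke90} and \cite[Section~2.4]{CLW19}. We include their proofs.

\begin{lemma}\label{lem:pairing}
\begin{itemize}
\item[i)] The map $\Pi(x)=\big((x,\eta_{1,1})_G,\ldots,(x,\eta_{m,1})_G\big)$ vanishes on $\im N$ and induces an isomorphism $\C^{2n}/\im N\to\C^m$.
\item[ii)] For two chains $(v_1,\ldots,v_k)$ and $(v'_1,\ldots,v'_{k'})$,
\[
 (v_j,v'_{j'})_G=\begin{cases}0&\text{if }j+j'\leq k,\\ (v_k,v'_1)_G&\text{if }j+j'=k+1.\end{cases}
\]
\end{itemize}
\end{lemma}
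\begin{proof}
The matrix $T=\Id+\sqrt{-1}N=\bar\lambda_0\gamma(0)$ preserves the Krein form, so its adjoint for this form is $T^{-1}$. Hence
\[
 (Nx,y)_G=\big(x,\sqrt{-1}(T^{-1}-\Id)y\big)_G=(x,T^{-1}Ny)_G.
\]
In particular $\Pi$ vanishes on $\im N$. It is onto because the form is non-degenerate, and $\im N$ has codimension $m$. This proves i). Since $T$ commutes with $N$, we also get
\[
 (v_j,v'_{j'})_G=(N^{k-j}v_k,v'_{j'})_G=(v_k,T^{j-k}N^{k-j}v'_{j'})_G.
\]
The vector $N^{k-j}v'_{j'}$ is $0$ if $j+j'\leq k$ and is $v'_1$ if $j+j'=k+1$. As $Tv'_1=v'_1$, ii) follows.
\end{proof}

\begin{corollary}\label{cor:X}
The matrix $X$ is block upper triangular, with Hermitian and invertible diagonal blocks. Under the hypothesis of Theorem~\ref{thm:main}, $P_\ell$ has degree $m_\ell$ and its roots are real and non-zero.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:pairing} ii), the number $\overline{X_{i,i'}}=(\eta_{i',1},\eta_{i,j_i})_G$ equals $0$ if $j_i<j_{i'}$, and equals $X_{i',i}$ if $j_i=j_{i'}$. The rows of $X$ are the $\Pi(\eta_{i,j_i})$, and the $\eta_{i,j_i}$ form a basis modulo $\im N$. So $X$ is invertible, and hence so are its diagonal blocks.

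The hypothesis says that $S$ is positive definite. The leading term of $P_\ell(a)$ is therefore $(-a)^{m_\ell}\det S_{\ell-1}\det X^{(\ell,\ell)}$, with $\det S_0=1$. If $P_\ell(a)=0$, take $c\neq0$ with $S_\ell c=aX_\ell c$. Then $a\langle X_\ell c,c\rangle=\langle S_\ell c,c\rangle>0$ and $\langle X_\ell c,c\rangle$ is real, so $a\in\R\setminus\{0\}$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\lambda\in\C$ be an eigenvalue of $M\in\Sp(2n,\R)$. If $(x,x)_G>0$ (resp.\ $<0$) for every eigenvector $x$ belonging to $\lambda$, then $\lambda$ lies on $U$ and is Krein positive (resp.\ negative) definite.
\end{lemma}
\begin{proof}
From $(x,x)_G=(Mx,Mx)_G=|\lambda|^2(x,x)_G$ we get $|\lambda|=1$. If some eigenvector had the form $x=(M-\lambda\Id)y$, then $(x,x)_G=(y,(M^{-1}-\bar\lambda\Id)x)_G=0$, which is excluded. So the generalized eigenspace is the eigenspace, on which the form has the stated sign.
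\end{proof}

\section{Proof of Theorem~\ref{thm:main} a)}\label{sec:a}
By \eqref{eq:root}, the matrix $z\Id-N(t)$ sends $u_i(z)$ to $z^{j_i}\eta_{i,j_i}-tB(t)u_i(z)$. When $|t|$ is comparable to $|z|^k$, the first term dominates for blocks shorter than $k$, the second dominates for blocks longer than $k$, and the two balance for blocks of size $k$. This is where $P_\ell$ comes from.

\subsection{The rescaled characteristic polynomial}
\begin{lemma}\label{lem:limit}
Fix $\ell$ and $\sigma=\pm1$. Put $k=n_\ell$, $\tau=\sum_i\min(j_i,k)$ and $r=\sum_{i:\,j_i<k}j_i$. There is a constant $C\neq0$ such that, locally uniformly in $w\in\C$,
\[
 \lim_{\varepsilon\downarrow0}\varepsilon^{-\tau}\det\big(\varepsilon w\Id-N(\sigma\varepsilon^k)\big)=Cw^rP_\ell(\sigma w^k).
\]
\end{lemma}
\begin{proof}
Let $Y$ be the matrix whose columns are the $\eta_{i,j}$ with $j\geq2$, followed by a basis of $F$. These columns form a basis of a complement of $\ker N$, so the columns of $NY$ form a basis of $\im N$. Since $u_i(z)-\eta_{i,1}$ is a combination of columns of $Y$, the determinant of $[u_1(z),\ldots,u_m(z),Y]$ is a constant $C_1\neq0$.

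Multiply this matrix on the left by $z\Id-N(t)$, set $z=\varepsilon w$ and $t=\sigma\varepsilon^k$, and divide the $i$-th column by $\varepsilon^{\min(j_i,k)}$ for $i=1,\ldots,m$. The resulting matrix has determinant $C_1\varepsilon^{-\tau}\det(z\Id-N(t))$. As $\varepsilon\downarrow0$, it converges locally uniformly in $w$ to $[b_1,\ldots,b_m,-NY]$, where
\[
 b_i=1_{j_i\leq k}\cdot w^{j_i}\eta_{i,j_i}-1_{j_i\geq k}\cdot\sigma B(0)\eta_{i,1}.
\]
As a function of its first $m$ columns, $\det[b_1,\ldots,b_m,-NY]$ is a non-zero alternating $m$-form on $\C^{2n}/\im N$. By Lemma~\ref{lem:pairing} i), it is a fixed non-zero multiple of the determinant of the matrix with rows $\Pi(b_i)$. By \eqref{eq:BA}, the entries of that matrix are
\[
 (b_i,\eta_{i',1})_G=1_{j_i\leq k}\cdot w^{j_i}X_{i,i'}-1_{j_i\geq k}\cdot\sigma S_{i,i'}.
\]
Separate the indices with $j_i\geq k$ from those with $j_i<k$. Since $X$ is block upper triangular, the matrix becomes
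\[
 \begin{bmatrix}-\sigma(S_\ell-\sigma w^kX_\ell)&*\\0&\big(w^{j_i}X_{i,i'}\big)_{j_i,j_{i'}<k}\end{bmatrix}.
\]
Its determinant is $\pm w^rP_\ell(\sigma w^k)\prod_{\ell'>\ell}\det X^{(\ell',\ell')}$, and the last product is non-zero by Corollary~\ref{cor:X}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} a) from Lemma~\ref{lem:limit}}
The assertions on $P_\ell$ are in Corollary~\ref{cor:X}. List the eigenvalues of $N(t)$ by continuous functions $z_\nu(t)$. Exactly $\sum_\ell m_\ell n_\ell$ of them vanish at $t=0$.

Fix $\sigma$ and $k=n_\ell$. The non-zero roots of the limit in Lemma~\ref{lem:limit} are, with multiplicity, the $k$-th roots of $\sigma a_{\ell,1},\ldots,\sigma a_{\ell,m_\ell}$. Take such a root $w$, of multiplicity $\mu$, and a closed disk centered at $w$ containing no other root. By Hurwitz's theorem, for small $\varepsilon$ exactly $\mu$ of the numbers $z_\nu(\sigma\varepsilon^k)/\varepsilon$ lie in the disk and none lies on its boundary. By continuity, their indices $\nu$ do not depend on $\varepsilon$. The disk can be taken arbitrarily small, so these $\mu$ branches satisfy
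\begin{equation}\label{eq:branch}
 z(t)\sim w|t|^{1/k}\qquad\text{as }t\to0\text{ with }\sigma t>0.
\end{equation}
We obtain $m_\ell n_\ell$ branches for each $\ell$. Different values of $\ell$ give different orders of vanishing, hence different branches. So all the branches vanishing at $0$ have been found.

As $q$ varies, the right side of \eqref{eq:asymp} runs through the $n_\ell$-th roots of $ta_{\ell,p}$. Thus, on each side of $t=0$, the branches can be labeled so that \eqref{eq:asymp} holds. They all vanish at $t=0$, so two halves with the same label join continuously.\qed

\section{Proof of Theorem~\ref{thm:main} b)}\label{sec:b}
By Lemma~\ref{lem:criterion}, a branch lies on $U$ and is Krein definite as soon as $(x,x)_G$ has one strict sign on its eigenvectors. We first approximate such an eigenvector by means of one chain, and then compute the sign with Lemma~\ref{lem:pairing}.

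Fix a branch $z=z(t)$ and a side of $t=0$, so that \eqref{eq:branch} holds for some $k$ and some $w\neq0$. Let $x$ be any unit vector with $N(t)x=zx$. Then
\begin{equation}\label{eq:eigen}
 (z\Id-N)x=tB(t)x=O(|z|^k).
\end{equation}
All estimates in this section refer to $t\to0$ on the chosen side and are uniform in $x$. No continuous choice of $x$ is needed.

\begin{lemma}\label{lem:onechain}
There is a chain $(v_1,\ldots,v_k)$, depending on $t$ and $x$, such that $v_j=O(1)$ and
\[
 x=v_1+zv_2+\cdots+z^{k-1}v_k+O(|z|^k).
\]
\end{lemma}
\begin{proof}
Write $x=\sum_{i,j}x_{i,j}\eta_{i,j}+f$ with $f\in F$, and put $c_i=x_{i,1}=O(1)$. The components of \eqref{eq:eigen} are
\[
 zx_{i,j}-x_{i,j+1}=O(|z|^k)\quad(j<j_i),\qquad zx_{i,j_i}=O(|z|^k),\qquad(z\Id-N)f=O(|z|^k).
\]
Since $N$ is invertible on $F$, they give
\[
 x=\sum_{i=1}^mc_iu_i(z)+O(|z|^k),\qquad c_iz^{j_i}=O(|z|^k).
\]
Chains can be added, so it suffices to treat each term $c_iu_i(z)$. If $j_i\geq k$, take the truncated chain $c_i\,(\eta_{i,1},\ldots,\eta_{i,k})$, which represents the term up to $O(|z|^k)$. If $j_i<k$, take the chain
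\[
 c_iz^{j_i-k}\,(0,\ldots,0,\eta_{i,1},\ldots,\eta_{i,j_i})
\]
with $k-j_i$ zeros. It represents the term exactly, and it is bounded because $c_iz^{j_i}=O(|z|^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} b)]
Let $\lambda=\lambda_0(1+\sqrt{-1}z)$. If $w\notin\R$, then $|\lambda|^2-1=-2\operatorname{Im}z+|z|^2$ is non-zero for small $t$ by \eqref{eq:branch}, so $\lambda\notin U$.

Suppose that $w\in\R$, so that $\bar z/z\to1$. Lemma~\ref{lem:onechain} and Lemma~\ref{lem:pairing} ii) give
\begin{align*}
 (x,v_1)_G&=z^{k-1}\,(v_k,v_1)_G+O(|z|^k),\\
 (x,x)_G&=\big(z^{k-1}+z^{k-2}\bar z+\cdots+\bar z^{k-1}\big)(v_k,v_1)_G+O(|z|^k).
\end{align*}
Indeed, the term $z^{j-1}\bar z^{j'-1}(v_j,v_{j'})_G$ vanishes for $j+j'\leq k$ and is $O(|z|^k)$ for $j+j'\geq k+2$. Comparing the two lines, we find
\begin{equation}\label{eq:compare}
 (x,x)_G=k\,(x,v_1)_G+o(|z|^{k-1}).
\end{equation}
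Next, pair \eqref{eq:eigen} with $v_1\in\ker N$. We have $(Nx,v_1)_G=0$ by Lemma~\ref{lem:pairing} i), and $x=v_1+o(1)$. With \eqref{eq:BA}, this yields
\begin{equation}\label{eq:pair}
 \frac zt\,(x,v_1)_G=(B(t)x,v_1)_G=\langle A(0)v_1,v_1\rangle+o(1).
\end{equation}
Since $z^k/t$ is bounded, \eqref{eq:compare} and \eqref{eq:pair} combine to give
\begin{equation}\label{eq:key}
 \frac zt\,(x,x)_G=k\,\langle A(0)v_1,v_1\rangle+o(1).
\end{equation}
Now $\|v_1\|\to1$ and $A(0)$ is positive definite on $\ker N$. So the right side of \eqref{eq:key} has positive real part for small $t$, uniformly in $x$. The number $(x,x)_G$ is real, and $\operatorname{Re}z$ has the sign of $w$. Hence $tw\,(x,x)_G>0$ for every eigenvector $x$ of $\gamma(t)$ belonging to $\lambda$. By Lemma~\ref{lem:criterion}, $\lambda$ lies on $U$ and is Krein definite, with the sign of $tw$.

It remains to read from \eqref{eq:asymp} when $w$ is real. For odd $n_\ell$ this happens exactly for $q=1$, and then $tw$ has the sign of $a_{\ell,p}$. For even $n_\ell$ and $ta_{\ell,p}<0$ it never happens. For even $n_\ell$ and $ta_{\ell,p}>0$ it happens exactly for $q=1$, where $w>0$, and for $q=n_\ell/2+1$, where $w<0$. There are finitely many branches and two sides, so one $\delta_0$ serves for all of them.
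\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ekeland}]
Let $t_0\in\R$. The branches issuing from eigenvalues of $\gamma(t_0)$ off $U$ remain off $U$ for $t$ near $t_0$. By \eqref{eq:convex}, Theorem~\ref{thm:main} applies to the path $t\mapsto\gamma(t_0+t)$ at each eigenvalue of $\gamma(t_0)$ on $U$. Hence, for $t$ in a punctured neighborhood of $t_0$, every eigenvalue of $\gamma(t)$ on $U$ is Krein definite. So $t_0$ is not an accumulation point of $D$.
\end{proof}

\end{document}
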